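\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand\RR{{\mathbb R}}
\newcommand\bS{{\mathbb S}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cK{{\mathcal K}}
\newcommand\cM{{\mathcal M}}
\newcommand\re{\operatorname{Re}}
\newcommand\dis{\operatorname{dis}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\al{\alpha}
\newcommand\vp{\varphi}
\newcommand\ep{\varepsilon}

\begin{document}

\title[Infinite energy solutions by comparison]
{A short proof of the characterization and global regularity of infinite energy solutions to the homogeneous Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of the theorems of Morimoto, Wang and Yang on the Fourier characterization of fractional moments and on infinite energy solutions to the Boltzmann equation for Maxwellian molecules. The global in time smoothing effect is obtained by comparing the modulus of the characteristic function with one explicit supersolution. No entropy, $L^2$ energy estimate or earlier existence or regularity theorem is used. The comparison also gives Gevrey regularity of order $1/(2s)$, uniformly for large times.
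\end{abstract}
\maketitle

\section{Introduction}\label{s1}

We study the spatially homogeneous Boltzmann equation for Maxwellian molecules,
\begin{equation}\label{bol}
\partial_t f=\int_{\RR^3}\int_{\bS^2} b(\cos\theta)\{f(v')f(v'_*)-f(v)f(v_*)\}\,d\sigma dv_*,
\qquad f|_{t=0}=F_0 .
\end{equation}
Here $F_0$ is a probability measure, $\theta$ is the angle between $\sigma$ and $v-v_*$, and
\[
v'=\frac{v+v_*}{2}+\frac{|v-v_*|}{2}\sigma,\qquad v'_*=v+v_*-v' .
\]
After the usual symmetrization, $b\ge0$ is supported in $0<\theta\le\pi/2$. Write $d\nu(\theta)=2\pi b(\cos\theta)\sin\theta\,d\theta$. For existence we assume that, for a given $\al\in(0,2]$,
\begin{equation}\label{upper}
\mu_\al:=\int\sin^\al\theta\,d\nu(\theta)<\infty .
\end{equation}
For smoothing we also assume that, for some $0<s<1$, $K>0$ and $0<\theta_0\le1$,
\begin{equation}\label{lower}
b(\cos\theta)\ge K\theta^{-2-2s}\qquad(0<\theta\le\theta_0).
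\end{equation}
Condition \eqref{upper} is equivalent to the hypothesis of \cite{MWY} that $\sin^{\al_0}(\theta/2)\in L^1(d\nu)$ for some $\al_0\in(0,\al]$. The kernels in the smoothing theorem of \cite{MWY} behave like a positive multiple of $\theta^{-2-2s}$ at their only singularity $\theta=0$. They satisfy \eqref{lower}, and they satisfy \eqref{upper} for every $\al>2s$.

For a probability measure $F$ on $\RR^d$, put $m_\al(F)=\int|v|^\al dF$. Let $P_\al=P_\al(\RR^d)$ consist of those $F$ with $m_\al(F)<\infty$ which, if $\al\ge1$, also have mean zero. With $\la v\ra=(1+|v|^2)^{1/2}$, convergence $F_n\to F$ in $P_\al$ means that
\begin{equation}\label{conv}
\int\psi\,dF_n\to\int\psi\,dF\quad\text{for every continuous $\psi$ with }|\psi(v)|\lesssim\la v\ra^\al .
\end{equation}
Let $\cK$ be the set of characteristic functions $\vp=\cF(F)=\int e^{-iv\cdot\xi}dF(v)$. Define, with values in $[0,\infty]$,
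\[
\|g\|_\al=\sup_{\xi\ne0}\frac{|g(\xi)|}{|\xi|^\al},\qquad
\|g\|_{\cM^\al}=\int_{\RR^d}\frac{|g(\xi)|}{|\xi|^{d+\al}}\,d\xi .
\]
Building on Toscani--Villani \cite{TV}, Cannone--Karch \cite{CK} and Morimoto \cite{M} solved \eqref{bol} in $\cK^\al=\{\vp\in\cK;\ \|\vp-1\|_\al<\infty\}$. For $\al<2$, membership in this space does not imply that $m_\al$ is finite. Morimoto--Wang--Yang \cite{MWY} therefore introduced
\begin{gather*}
\cM^\al=\{\vp\in\cK;\ \|\vp-1\|_{\cM^\al}<\infty\},\\
\dis_{\al,\beta}(\vp,\tilde\vp)=\|\vp-\tilde\vp\|_{\cM^\al}+\|\vp-\tilde\vp\|_\beta .
\end{gather*}
We reprove all four of their theorems. The four theorems below contain Theorems 1.1, 1.4, 1.6 and 1.8 of \cite{MWY}, in that order.

\begin{theo}\label{th-char}
Let $d\ge1$ and $0<\al<2$.

{\rm(i)} We have $\cK^\beta\subset\cM^\al\subset\cF(P_\al)\subsetneq\cK^\al$ for $\beta>\al$. If $\al\ne1$, then $\cM^\al=\cF(P_\al)$. If $F\in P_1$ and $\int\la v\ra\log\la v\ra dF<\infty$, then $\cF(F)\in\cM^1$.

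{\rm(ii)} For each $\beta\in(0,\al]$, the metric space $(\cM^\al,\dis_{\al,\beta})$ is complete. These distances are topologically equivalent. In fact, given $\beta\in(0,\al]$, $\vp_0\in\cM^\al$ and $\ep>0$, there is $\delta>0$ such that, for $\vp\in\cM^\al$,
\[
\|\vp-\vp_0\|_{\cM^\al}<\delta\ \Longrightarrow\ \dis_{\al,\beta}(\vp,\vp_0)<\ep .
\]

{\rm(iii)} If $\cF(F_n)\to\cF(F)$ in $\cM^\al$, then $F_n\to F$ in the sense of \eqref{conv}.
\end{theo}

The next theorem is stated in the velocity space. The notion of solution is specified after \eqref{fourier}.

\begin{theo}\label{th-measure}
Let $0<\al\le2$ and assume \eqref{upper}. For every $F_0\in P_\al(\RR^3)$, problem \eqref{bol} has exactly one measure valued solution $F_t\in C([0,\infty),P_\al(\RR^3))$.
\end{theo}

\begin{rema}
For $\al=1$, continuity in $P_1$ was proved in \cite{MWY} under an additional logarithmic moment condition, and in \cite{MWY2} when \eqref{upper} holds with an exponent less than $1$. Here $\al=1$ needs no separate hypothesis or argument.
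\end{rema}

We work with $\vp(t)=\cF(F_t)$. Put $\xi^\pm=(\xi\pm|\xi|\sigma)/2$ and $g^\pm=g(\xi^\pm)$. Let $[\,\cdot\,]_\theta$ denote the mean over the circle of unit vectors $\sigma$ that make the angle $\theta$ with $\xi$. On this circle,
\[
|\xi^+|=|\xi|\cos\frac\theta2,\qquad|\xi^-|=|\xi|\sin\frac\theta2 .
\]
Bobylev's identity \cite{B} states the following. If $v,v_*$ are independent with characteristic function $\vp$, and $\sigma$ is uniform on the circle at angle $\theta$ from $v-v_*$, then $v'$ has characteristic function $[\vp^+\vp^-]_\theta$. Thus \eqref{bol} becomes
\begin{equation}\label{fourier}
\partial_t\vp=\int q_\theta(\vp)\,d\nu(\theta),\quad \vp(0)=\vp_0,
\qquad\text{where } q_\theta(\vp)=[\vp^+\vp^-]_\theta-\vp .
\end{equation}
A (classical) solution is a family $\vp(t)\in\cK$ which, for each $\xi$, is $C^1$ in $t\ge0$ and satisfies \eqref{fourier}. The corresponding family $F_t$ is a measure valued solution of \eqref{bol}. Set
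\[
\lambda_\al=\int\Big(\cos^\al\frac\theta2+\sin^\al\frac\theta2-1\Big)d\nu(\theta)\in[0,\mu_\al].
\]

\begin{theo}\label{th-fourier}
Let $0<\al\le2$ and assume \eqref{upper}. For every $\vp_0\in\cK^\al$, problem \eqref{fourier} has exactly one solution for which $\|\vp(t)-1\|_\al$ is locally bounded on $[0,\infty)$. Let $N$ be either $\|\cdot\|_\al$ or $\|\cdot\|_{\cM^\al}$. Any two such solutions satisfy, for $0\le t'<t$,
\begin{align}
N(\vp(t)-\tilde\vp(t))&\le e^{\lambda_\al t}N(\vp_0-\tilde\vp_0),\label{stab}\\
N(\vp(t)-\vp(t'))&\le C_0\mu_\al(t-t')e^{\lambda_\al t}N(\vp_0-1),\label{lip}
\end{align}
where $C_0$ is an absolute constant. In particular, $\vp\in C([0,\infty),\cK^\al)$. If $\al<2$ and $\vp_0\in\cM^\al$, then $\vp$ is the unique solution in $C([0,\infty),\cM^\al)$, and both estimates hold for $\dis_{\al,\al}$.
\end{theo}

The last theorem is the one whose proof is shortened the most.

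\begin{theo}\label{th-smooth}
Let $0<\al\le2$ and assume \eqref{upper} and \eqref{lower}. Suppose that $\vp_0=\cF(F_0)\in\cK^\al$ and that $F_0$ is not a Dirac mass. Then for each $t_0>0$ there is $c>0$ such that the solution in Theorem \ref{th-fourier} satisfies
\begin{equation}\label{decay}
|\vp(t,\xi)|\le\exp\big(-c\min\{|\xi|^2,\ t|\xi|^{2s}\}\big)\qquad(t\ge t_0,\ \xi\in\RR^3).
\end{equation}
Consequently $F_t$ has a density $f(t)$ for $t>0$, and $f\in C((0,\infty),H^\infty(\RR^3))$. If $F_0\in P_\al$, then also $f\in C((0,\infty),L^1_\al(\RR^3))$, where $L^1_\al=L^1(\la v\ra^\al dv)$.
\end{theo}

\begin{rema}
By \eqref{decay}, $f(t)$ lies in the Gevrey class $G^{1/(2s)}$ for every $t>0$. Barbaroux--Hundertmark--Ried--Vugalter \cite{BHRV} proved this regularity for data of finite energy and entropy, with higher moments when $s$ is close to $1$. None of these conditions is needed here.
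\end{rema}

The proof of smoothing in \cite{MWY} starts from the short time theorem of Morimoto--Yang \cite{MY}, which rests on a time degenerate coercivity estimate and weighted $L^2$ estimates. It reaches all times through finite energy approximation, the $H$-theorem and weak compactness. For Debye--Yukawa kernels, Tu--Wang \cite{TW} recently avoided entropy by using a reverse Povzner inequality and Fournier's argument on the support \cite{F}. Their proof also proceeds through coercivity and weighted $L^2$ estimates.

Our proof has two pointwise steps. First, a time derivative vanishes at an interior maximum, and this forces $|\vp(t_1,\xi)|<1$ for $\xi\ne0$ and small $t_1>0$. Hence $|\vp(t_1)|$ lies below a Gaussian on the unit ball. Second, this Gaussian, extended by $1$ outside the ball, is the initial value of an explicit global supersolution that decays as in \eqref{decay}.

The closest precedent for the second step is the work of Desvillettes--Furioli--Terraneo \cite{DFT}. They used subadditivity of the exponent and cutoff approximation to propagate pointwise Gevrey bounds assumed on the datum. That the angles with $|\xi^-|\lesssim1$ produce a gain of size $|\xi|^{2s}$ is the mechanism of Alexandre--Desvillettes--Villani--Wennberg \cite{ADVW}. Our supersolution combines these two ideas, so that it creates decay as well as propagating it.

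In the other proofs, the identity \eqref{moment} is classical and is also the basis of \cite{MWY,MWY2}; see \cite{Cho} for more on such formulas. The cutoff scheme, and the treatment of small angles as an error term, follow \cite{PT,TV,CK,M}. The pairing of opposite points of a circle in Lemma \ref{cancel} and the Cauchy--Schwarz step in Proposition \ref{interp} are used in \cite{M,MWY}. The saving there is that a single pointwise bound, involving only $1-\re\vp$, gives existence, uniqueness, continuity in both norms and propagation of moments.

Section \ref{s2} proves Theorem \ref{th-char}, and Section \ref{s3} constructs the solutions. The comparison argument is given in Section \ref{s4}.

\section{Fourier characterization of $P_\al$}\label{s2}

Theorem \ref{th-char} follows from two propositions. In this section $C$ depends only on $d$ and $\al$. We use L\'evy's continuity theorem throughout: if characteristic functions converge pointwise to a continuous function, then the limit is a characteristic function and the measures converge weakly.

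\begin{prop}\label{basic}
Let $F,\tilde F$ be probability measures with characteristic functions $\vp,\tilde\vp$.

{\rm(a)} For $0<\al<2$ there is a constant $c_{d,\al}\in(0,\infty)$ such that
\begin{equation}\label{moment}
\|1-\re\vp\|_{\cM^\al}=c_{d,\al}\,m_\al(F).
\end{equation}

{\rm(b)} If $0<\al\le2$ and $F\in P_\al$, then $\|\vp-1\|_\al\le2m_\al(F)$. Moreover $\vp\in\cM^\al$ if $\al\ne1,2$, or if $\al=1$ and $\int\la v\ra\log\la v\ra dF<\infty$.

{\rm(c)} If $F,\tilde F$ have finite first moments and $\|\vp-\tilde\vp\|_{\cM^\al}<\infty$ for some $\al\ge1$, then they have the same mean.
\end{prop}

\begin{proof}
(a) By rotation and scaling, $\int(1-\cos(v\cdot\xi))|\xi|^{-d-\al}d\xi=c_{d,\al}|v|^\al$. Integrate this against $F$.

(b) Put $E(x)=2\min\{x,1\}$ if $\al<1$, and $E(x)=2\min\{x^2,x\}$ if $\al\ge1$. Then
\[
|\vp(\xi)-1|\le\int E(|v||\xi|)\,dF(v),
\]
where for $\al\ge1$ we have added $iv\cdot\xi$, whose integral is zero, to $e^{-iv\cdot\xi}-1$. The first claim follows from $E(x)\le2x^\al$. For the second, only $|\xi|\le1$ matters, and
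\[
\int_{|\xi|\le1}\frac{E(|v||\xi|)}{|\xi|^{d+\al}}\,d\xi=C|v|^\al\int_0^{|v|}\frac{E(x)}{x^{1+\al}}\,dx .
\]
The last integral is bounded in $v$ if $\al\ne1,2$, and is at most $2+2\log\la v\ra$ if $\al=1$.

(c) Let $e$ be the difference of the means, so that $\vp-\tilde\vp=-ie\cdot\xi+o(|\xi|)$. If $e\ne0$, then $|\vp-\tilde\vp|\ge|e||\xi|/4$ near the vertex of the cone $e\cdot\xi\ge|e||\xi|/2$. This is impossible, since $|\xi|^{1-d-\al}$ is not integrable there.
\end{proof}

\begin{prop}\label{interp}
Let $\vp,\tilde\vp\in\cK^\al$ and $L=\|\vp-1\|_\al+\|\tilde\vp-1\|_\al$. For $0<h\le1$,
\[
\|\vp-\tilde\vp\|_\al\le3Lh^{\al/2}+Ch^{-d}\|\vp-\tilde\vp\|_{\cM^\al}.
\]
\end{prop}

\begin{proof}
We have $\int|e^{-iv\cdot\xi}-1|^2dF=2(1-\re\vp(\xi))$ and
\[
\vp(\xi+\eta)-\vp(\xi)=\int(e^{-iv\cdot\xi}-1)(e^{-iv\cdot\eta}-1)\,dF+\vp(\eta)-1 .
\]
For $|\eta|\le h|\xi|$, the Cauchy--Schwarz inequality bounds the modulus of this increment by $3h^{\al/2}|\xi|^\al\|\vp-1\|_\al$. Hence $g=\vp-\tilde\vp$ satisfies
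\[
|g(\xi)|\le3Lh^{\al/2}|\xi|^\al+|g(\xi+\eta)| .
\]
Average over the ball $|\eta|\le h|\xi|$, on which $|\xi+\eta|\le2|\xi|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-char}]
(i) If $\vp\in\cK^\beta$ with $\beta>\al$, then $|\vp-1|\lesssim\min\{|\xi|^\beta,1\}$, so $\vp\in\cM^\al$. Parts (a) and (c) of Proposition \ref{basic}, with $\tilde\vp=1$, give $\cM^\al\subset\cF(P_\al)$. Part (b) gives the other inclusions and the statement for $\al=1$. The characteristic function $e^{-|\xi|^\al}$ of the isotropic stable law is in $\cK^\al$, and by \eqref{moment} it is not in $\cF(P_\al)$.

(ii) A Cauchy sequence $\vp_n$ for $\dis_{\al,\beta}$ converges locally uniformly, so its limit $\vp$ is in $\cK$. By Fatou's lemma, $\dis_{\al,\beta}(\vp_n,\vp)\le\liminf_k\dis_{\al,\beta}(\vp_n,\vp_k)$. Thus $\vp\in\cM^\al$ and $\vp_n\to\vp$.

Next let $g=\vp-\vp_0$ and $\|g\|_{\cM^\al}<\delta\le1$. By Proposition \ref{basic}, the number $L$ for the pair $\vp,\vp_0$ is at most $C(1+\|\vp_0-1\|_{\cM^\al})$. Choosing first $h$ and then $\delta$ in Proposition \ref{interp} makes $\|g\|_\al$ as small as we wish. Finally, $|g|\le2$ gives $\|g\|_\beta\le2\|g\|_\al^{\beta/\al}$.

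(iii) We have $F_n\to F$ weakly, and $m_\al(F_n)\to m_\al(F)$ by \eqref{moment}. It remains to note that, for any $\al>0$,
\begin{equation}\label{crit}
F_n\to F\text{ weakly and }m_\al(F_n)\to m_\al(F)<\infty\quad\Longrightarrow\quad\eqref{conv}.
\end{equation}
Indeed, the integral of a nonnegative continuous function is lower semicontinuous under weak convergence. For real $\psi$ with $|\psi|\le M(1+|v|^\al)$, apply this to the two functions $M(1+|v|^\al)\pm\psi$.
\end{proof}

\section{Proofs of Theorems \ref{th-measure} and \ref{th-fourier}}\label{s3}

From now on $d=3$, $0<\al\le2$, and $N$ is either $\|\cdot\|_\al$ or $\|\cdot\|_{\cM^\al}$. In both cases $N(g)$ is monotone in $|g|$, satisfies Minkowski's integral inequality, and is lower semicontinuous under pointwise convergence.

\subsection{The cutoff problem}
In this subsection we assume that $\gamma=\int d\nu<\infty$. Then \eqref{fourier} is equivalent to
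\begin{equation}\label{duhamel}
\vp(t)=e^{-\gamma t}\vp_0+\int_0^te^{-\gamma(t-\tau)}\cG(\vp(\tau))\,d\tau,
\qquad\cG(g)=\int[g^+g^-]_\theta\,d\nu .
\end{equation}

\begin{prop}\label{cutoff}
For each $\vp_0\in\cK$, equation \eqref{duhamel} has a unique solution. These solutions satisfy \eqref{stab} and
\begin{equation}\label{crude}
N(1-\re\vp(t))\le e^{3\gamma t}N(1-\re\vp_0).
\end{equation}
\end{prop}

The proof uses the following scaling property. Let $\la g\ra_r$ denote the mean of $g$ over the sphere of radius $r$ centered at $0$.

\begin{lemm}\label{scaling}
Let $g\ge0$ be a Borel function. Let $Tg(\xi)$ be one of $[g^+]_\theta$, $[g^-]_\theta$ and $\la g\ra_{|\xi|\sin\theta}$, and let $\ell$ be $\cos\frac\theta2$, $\sin\frac\theta2$ or $\sin\theta$, respectively. Then $N(Tg)\le\ell^\al N(g)$.
\end{lemm}

\begin{proof}
In each case $Tg(\xi)$ is an average of values of $g$ on the sphere of radius $\ell|\xi|$. This settles the supremum norm. The averaging commutes with rotations, and a sphere carries only one rotation invariant probability measure. Therefore $\la Tg\ra_r=\la g\ra_{\ell r}$, and
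\[
\|Tg\|_{\cM^\al}=4\pi\int_0^\infty\la g\ra_{\ell r}\,\frac{dr}{r^{1+\al}}=\ell^\al\|g\|_{\cM^\al}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{cutoff}]
Iterate \eqref{duhamel}, starting from $\vp^{(0)}(t)=\vp_0$. We shall use the identity
\begin{equation}\label{exp}
e^{-\gamma t}+(\gamma+\lambda)\int_0^te^{-\gamma(t-\tau)}e^{\lambda\tau}d\tau=e^{\lambda t}.
\end{equation}
By Bobylev's identity and \eqref{exp} with $\lambda=0$, each iterate is a mixture of characteristic functions, and so lies in $\cK$. For $\vp,\tilde\vp\in\cK$ we have
\begin{align*}
|\vp^+\vp^--\tilde\vp^+\tilde\vp^-|&\le|\vp^+-\tilde\vp^+|+|\vp^--\tilde\vp^-|,\\
1-\re(\vp^+\vp^-)&\le2(1-\re\vp^+)+2(1-\re\vp^-).
\end{align*}
The second inequality follows from $1-zz'=(1-z)+(1-z')-(1-z)(1-z')$ and from $|1-z|^2\le2(1-\re z)$ for $|z|\le1$.

By the first inequality, $\cG$ is $2\gamma$-Lipschitz on $\cK$ for the uniform norm. Hence $|\vp^{(k+1)}(t)-\vp^{(k)}(t)|\le2(2\gamma t)^k/k!$, the iterates converge to a solution, and this solution is unique. By Lemma \ref{scaling}, the two inequalities also give
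\begin{align*}
N(\cG(\vp)-\cG(\tilde\vp))&\le(\gamma+\lambda_\al)N(\vp-\tilde\vp),\\
N(\gamma-\re\cG(\vp))&\le4\gamma N(1-\re\vp).
\end{align*}
Induction, using \eqref{exp} with $\lambda=\lambda_\al$ and $\lambda=3\gamma$, now proves \eqref{stab} and \eqref{crude} for all iterates. Both estimates pass to the limit.
\end{proof}

\subsection{Existence and stability without cutoff}
We now assume only \eqref{upper}. The angular singularity is controlled by one estimate.

\begin{lemm}\label{cancel}
There is an absolute constant $C_0$ such that, for all $\vp\in\cK$,
\[
N(q_\theta(\vp))\le C_0\sin^\al\theta\;N(1-\re\vp).
\]
\end{lemm}

\begin{proof}
Let $\vp=\cF(F)$ and $w=(v-v_*)/2$. Symmetrizing in $v$ and $v_*$ gives
\[
\vp^+\vp^--\vp=\iint e^{-i\xi\cdot(v+v_*)/2}\big\{\cos(|\xi|\sigma\cdot w)-\cos(\xi\cdot w)\big\}\,dF(v)dF(v_*).
\]
Write $|\xi|\sigma=\xi\cos\theta+\omega\sin\theta$, with $\omega\perp\xi$ and $|\omega|=|\xi|$. Put $x=\xi\cdot w$, $y=\omega\cdot w$ and $\rho=|\xi|\sin\theta$. The average of the expression in braces over the two points $\pm\omega$ is
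\[
\cos(x\cos\theta)\cos(y\sin\theta)-\cos x .
\]
Since $|\cos p-\cos p'|\le|p^2-p'^2|/2$, its modulus is at most
\[
\tfrac12(x^2+y^2)\sin^2\theta\le\tfrac12\rho^2|w|^2\le\rho^2(|v|^2+|v_*|^2).
\]
It is also at most $2$. As $\min\{1,z^2\}\lesssim1-(\sin z)/z$ for $z>0$, we obtain
\begin{align*}
|q_\theta(\vp)(\xi)|&\le4\int\min\{1,\rho^2|v|^2\}\,dF\\
&\le C_0\int\Big(1-\frac{\sin(\rho|v|)}{\rho|v|}\Big)dF=C_0\la1-\re\vp\ra_\rho .
\end{align*}
Lemma \ref{scaling} finishes the proof.
\end{proof}

Integrating \eqref{fourier} in time, we see that every solution satisfies
\begin{equation}\label{increment}
N(\vp(t)-\vp(t'))\le C_0\mu_\al\int_{t'}^tN(1-\re\vp(\tau))\,d\tau .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th-fourier}]
Let $\nu_n$ be the restriction of $\nu$ to $\{\theta\ge1/n\}$, and let $\gamma_n$ be its mass. Let $\vp_n$ be the solution for $\nu_n$ with datum $\vp_0$. Replacing $\nu$ by $\nu_n$ does not increase $\lambda_\al$ or $\mu_\al$. Since the constant $1$ is a solution, Proposition \ref{cutoff} gives $\|\vp_n(t)-1\|_\al\le e^{\lambda_\al t}\|\vp_0-1\|_\al$.

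Let $\psi$ be either $\vp_k$ with $k\ge n$, or a solution for $\nu$ with datum $\vp_0$. Suppose that $\|\psi(t)-1\|_\al\le L$ on $[0,T]$. By Lemma \ref{cancel}, $\psi$ solves the equation for $\nu_n$ with a source term whose $\|\cdot\|_\al$ norm is at most
\[
\ep_n=C_0L\int_{\theta<1/n}\sin^\al\theta\,d\nu .
\]
So the bounded function $D(t)=\|\psi(t)-\vp_n(t)\|_\al$ satisfies
\[
D(t)\le Y(t):=\int_0^te^{-\gamma_n(t-\tau)}\big\{(\gamma_n+\lambda_\al)D(\tau)+\ep_n\big\}\,d\tau .
\]
Then $Y'\le\lambda_\al Y+\ep_n$ almost everywhere, and hence
\[
\sup_{0\le t\le T}\|\psi(t)-\vp_n(t)\|_\al\le Te^{\lambda_\al T}\ep_n\longrightarrow0\qquad(n\to\infty).
\]
The second choice of $\psi$ proves uniqueness. The first shows that $\vp_n(t)$ converges in $\|\cdot\|_\al$, locally uniformly in $t$, to some $\vp(t)\in\cK^\al$.

On $[0,T]$, Lemma \ref{cancel} gives $|q_\theta(\vp_n)|,|q_\theta(\vp)|\le C_T|\xi|^\al\sin^\al\theta$. By dominated convergence, $\vp$ satisfies the time integrated form of \eqref{fourier}, and $\int q_\theta(\vp)d\nu$ is continuous in $t$. So $\vp$ is a classical solution.

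Estimate \eqref{stab} passes to the limit by lower semicontinuity. Estimate \eqref{lip} follows from \eqref{increment} and from \eqref{stab} with $\tilde\vp=1$. For the assertions on $\cM^\al\subset\cK^\al$, add the estimates for the two choices of $N$.
\end{proof}

\subsection{Moments and their continuity}

\begin{proof}[Proof of Theorem \ref{th-measure}]
By Proposition \ref{basic}(b), $\vp_0\in\cK^\al$, and $\|\vp(t)-1\|_\al$ is locally bounded for every solution in $C([0,\infty),P_\al)$. Uniqueness therefore follows from Theorem \ref{th-fourier}. Let $\vp(t)=\cF(F_t)$ be the solution given by that theorem. It is weakly continuous. By \eqref{crit}, it suffices to show that $m_\al(F_t)$ is finite and continuous, and that $F_t$ has mean zero when $\al\ge1$.

Suppose that $\al<2$, and take $N=\|\cdot\|_{\cM^\al}$. By \eqref{moment} and \eqref{crude}, the function $y_n(t)=N(1-\re\vp_n(t))$ is locally bounded. Estimate \eqref{increment} for $\vp_n$ gives
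\[
y_n(t)\le c_{3,\al}m_\al(F_0)+C_0\mu_\al\int_0^ty_n(\tau)\,d\tau .
\]
Gronwall's inequality, Fatou's lemma and \eqref{moment} yield
\[
m_\al(F_t)\le e^{C_0\mu_\al t}m_\al(F_0).
\]
Now \eqref{increment} for $\vp$ shows that $\|\vp(t)-\vp(t')\|_{\cM^\al}\le C_T|t-t'|$ on $[0,T]$. Thus $m_\al(F_t)$ is continuous by \eqref{moment}. If $\al\ge1$, the mean is constant by Proposition \ref{basic}(c).

Suppose that $\al=2$. Fatou's lemma and $1-\cos x\le x^2/2$ give, for each coordinate vector $e_j$,
\[
\int v_j^2\,dF_t=\lim_{r\to0}2r^{-2}\big(1-\re\vp(t,re_j)\big).
\]
Hence $m_2(F_t)$ is finite and $|m_2(F_t)-m_2(F_{t'})|\le6\|\vp(t)-\vp(t')\|_2$. The mean is zero because $\vp(t,\xi)-1=O(|\xi|^2)$.
\end{proof}

\section{Proof of Theorem \ref{th-smooth}}\label{s4}

Let $\vp(t)=\cF(F_t)$ be the solution given by Theorem \ref{th-fourier}. We shall use the identity
\begin{equation}\label{modulus}
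1-|\vp(t,\eta)|^2=\iint\big\{1-\cos(\eta\cdot(v-v_*))\big\}\,dF_t(v)dF_t(v_*).
\end{equation}
The first step bounds the low frequencies at a single time.

\begin{lemm}\label{strict}
Assume \eqref{lower}. If $t_1>0$ and $F_{t_1}$ is not a Dirac mass, then there is $\kappa\in(0,1]$ such that $|\vp(t_1,\xi)|\le e^{-2\kappa|\xi|^2}$ for $|\xi|\le1$.
\end{lemm}

\begin{proof}
Suppose that $|\vp(t_1,\xi)|=1$ for some $\xi\ne0$. Then $t\mapsto|\vp(t,\xi)|^2$ has an interior maximum at $t_1$, so at this time
\[
0=\tfrac12\partial_t|\vp|^2=\int\big[\re(\overline{\vp}\,\vp^+\vp^-)-1\big]_\theta\,d\nu .
\]
The function inside the brackets is nonpositive and continuous in $\sigma$, and $b>0$ for $0<\theta\le\theta_0$. Hence $|\vp(t_1,\xi^+)|=1$ on the whole cap $\{\sigma;\ \theta\le\theta_0\}$.

Take $v\ne v_*$ in the support of $F_{t_1}$. By \eqref{modulus}, $\xi^+\cdot(v-v_*)\in2\pi\mathbb Z$ on the cap. The cap is connected, so $\sigma\cdot(v-v_*)$ is constant on it. This is absurd, because a cap does not lie in a plane.

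Thus $p(\xi)=|\xi|^{-2}(1-|\vp(t_1,\xi)|^2)$ is positive and continuous for $\xi\ne0$. Let $4\kappa\in(0,1]$ be its minimum on $1/2\le|\xi|\le1$. By \eqref{modulus} and $1-\cos2x\le4(1-\cos x)$, we have $p(\xi)\ge p(2\xi)$. So $p\ge4\kappa$ on $0<|\xi|\le1$, and there $|\vp(t_1,\xi)|^2\le1-4\kappa|\xi|^2\le e^{-4\kappa|\xi|^2}$.
\end{proof}

The second step turns this bound into decay at all frequencies and all later times. It holds for every kernel satisfying \eqref{upper}. Define the nonincreasing function
\[
a(r)=\frac12\int_{\{r\sin(\theta/2)\le1\}}\sin^2\frac\theta2\,d\nu(\theta).
\]

\begin{prop}\label{barrier}
Let $\vp_0\in\cK^\al$ and $0<\kappa\le1$, and suppose that $|\vp_0(\xi)|\le e^{-2\kappa|\xi|^2}$ for $|\xi|\le1$. Then, for all $t\ge0$ and $\xi\in\RR^3$,
\[
|\vp(t,\xi)|\le W(t,\xi):=e^{-\kappa A(t,\xi)|\xi|^2},\qquad
A(t,\xi)=\begin{cases}2,&|\xi|\le1,\\ \min\{1,\,t\,a(|\xi|)\},&|\xi|>1.\end{cases}
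\]
\end{prop}

\begin{proof}
The cutoff solutions $\vp_n$ converge pointwise to $\vp$, and the functions $a_n$ built from $\nu_n$ increase to $a$. We may therefore assume that $\gamma=\int d\nu<\infty$.

Since $|\xi|^2=|\xi^+|^2+|\xi^-|^2$,
\[
W^+W^-=W\exp\big\{-\kappa(A^+-A)|\xi^+|^2-\kappa(A^--A)|\xi^-|^2\big\}.
\]
The function $A$ is nonincreasing in $|\xi|$, so $W^+W^-\le W$ for every angle. If $|\xi^-|\le1<|\xi|$, then $A^--A\ge1$, and we have the better bound
\[
W^+W^-\le We^{-\kappa|\xi^-|^2}\le W\Big(1-\frac\kappa2|\xi|^2\sin^2\frac\theta2\Big).
\]
Here we used $e^{-x}\le1-x/2$ on $[0,1]$. For fixed $\xi$, the function $W$ is Lipschitz in $t$. Integrating the two bounds in $\theta$, we get for almost every $t$
\[
\cG(W)-\gamma W\le-\kappa\,a(|\xi|)\,|\xi|^2\,\mathbf 1_{\{|\xi|>1\}}W\le\partial_tW .
\]
Also $W(0)\ge|\vp_0|$, because $W(0,\xi)=1$ for $|\xi|>1$. Hence
\[
W(t)\ge e^{-\gamma t}|\vp_0|+\int_0^te^{-\gamma(t-\tau)}\cG(W(\tau))\,d\tau .
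\]
By \eqref{duhamel}, the reverse inequality holds with $|\vp|$ in place of $W$.

Put $D(t)=\sup_\xi\max\{|\vp(t,\xi)|-W(t,\xi),0\}\in[0,1]$. Since $|\vp|$ and $W$ take values in $[0,1]$,
\[
|\vp^+||\vp^-|-W^+W^-=(|\vp^+|-W^+)|\vp^-|+W^+(|\vp^-|-W^-)\le2D .
\]
Subtracting the two integral inequalities gives $D(t)\le2\gamma\int_0^tD(\tau)d\tau$, and so $D=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-smooth}]
As $F_0$ is not a Dirac mass, \eqref{modulus} gives a point $\xi_0$ with $|\vp_0(\xi_0)|<1$. By continuity, $|\vp(t_1,\xi_0)|<1$ for some $t_1\in(0,t_0/2]$, so $F_{t_1}$ is not a Dirac mass. By uniqueness, $\vp(t_1+\cdot)$ is the solution with datum $\vp(t_1)$. Lemma \ref{strict} allows us to apply Proposition \ref{barrier} to it. For $r\ge1$, assumption \eqref{lower} gives
\[
a(r)\gtrsim\int_0^{\theta_0/r}\theta^{1-2s}\,d\theta\gtrsim r^{2s-2}.
\]
Since $t-t_1\ge t/2$ for $t\ge t_0$, this proves \eqref{decay}.

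By \eqref{decay} and dominated convergence, $t\mapsto\la\xi\ra^k\vp(t,\xi)$ is continuous from $(0,\infty)$ to $L^2$ for every $k$. Thus $F_t$ has a density, and $f\in C((0,\infty),H^\infty)$.

Finally, let $F_0\in P_\al$ and $t_n\to t>0$. Since $H^2(\RR^3)\subset C_b(\RR^3)$, the nonnegative functions $\la v\ra^\al f(t_n,v)$ converge pointwise to $\la v\ra^\al f(t,v)$. By Theorem \ref{th-measure}, their integrals converge to the integral of the limit, which is finite. Scheff\'e's lemma then gives $f(t_n)\to f(t)$ in $L^1_\al$.
\end{proof}

\end{document}
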